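\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F_2}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathcal C}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ancillary wires and the length of CNOT circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that borrowing one extra wire, whose content is arbitrary and must be restored, can shorten an optimal CNOT circuit by any prescribed number of gates. As a consequence, the inclusion of $\GL(n,2)$ in $\GL(n+1,2)$ need not preserve word length in the elementary matrices. We also determine the asymptotic length of almost every matrix for every number of clean ancillary wires; $n^2$ such wires halve it.
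\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. A {\em CNOT gate} on $n$ wires adds the bit on one wire to the bit on another, and so acts on $\F^n$ as an elementary matrix. These matrices generate $\GL(n,2)$, and we write $\ell(M)$ for the corresponding word length of $M$. Thus $\ell(M)$ is the least number of gates in a CNOT circuit computing $M$ or, equivalently, the least number of row additions that reduce $M$ to the identity.

Much of the interest in $\ell$ comes from reversible and quantum computation, where it measures the cost of a linear subroutine. Patel-Markov-Hayes \cite{PMH} showed that its maximum has order $n^2/\log n$. By the upper bound of Andr\'en-Hellstr\"om-Markstr\"om \cite{AHM} and the lower bound of Christofides \cite{Chr}, both its maximum and its typical value are $(1+o(1))n^2/\log n$. All logarithms are to base 2.

A circuit may also be given $k$ {\em ancillary} wires, which it must return as it found them. They are {\em clean} if they start at $0$, and {\em borrowed} if their initial content is arbitrary. We denote by $\ell_k(M)$ the least length of a circuit on $n+k$ wires that sends $(x,0)$ to $(Mx,0)$ for all $x$. The corresponding quantity for borrowed wires is $\ell(M\oplus I_k)$, and clearly
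$$\ell_k(M)\le \ell(M\oplus I_k)\le \ell(M).$$

Ancillary wires are known to reduce the {\em depth} of CNOT circuits; see Moore-Nilsson \cite{MN}, Jiang et al.\ \cite{Jiang}, and the five-wire example of Qin-Tang-Shan-Sun \cite{QTSS}. Their effect on length is less well understood. Christensen-J{\o}rgensen-Pavlogiannis-van de Pol \cite{CJPP} computed $\ell$ for $n\le7$, and used the inclusions $M\mapsto M\oplus I_k$ to study spheres in the Cayley graphs. Acuaviva-Acuaviva-Acuaviva \cite{AAA}, in proving that the computation of $\ell$ is NP-complete, found a family of matrices for which neither kind of ancillary wire saves a single gate. Their lower bound, like that of Pavlogiannis \cite{Pav}, passes through XOR circuits with unlimited memory, and so cannot detect a shortage of wires. To our knowledge, it has remained open whether $\ell(M\oplus I_k)=\ell(M)$ always holds; that is, whether a wire on which $M$ does not act can ever be of use. We answer this question.

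\begin{theorem}\label{thm:borrowed}
For every $c\ge1$ there exist $n$ and $M\in\GL(n,2)$ such that
$$\ell(M\oplus I_1)\le 2n\qquad\text{and}\qquad \ell(M)>2n+c.$$
Moreover, $M$ may be taken of the form $(x,y)\mapsto(x,y+Ax)$.
\end{theorem}

The matrices in Theorem \ref{thm:borrowed} come from random chord diagrams, and the lower bound rests on two projections. We first forget the variables $y$, and deduce that a short circuit must follow the diagram except at boundedly many gates. We then forget all but boundedly many wires, and find that the remaining circuit is one dimension short.

For clean wires the saving reaches the leading term, and we can determine it exactly. Namely, we will prove:

\begin{theorem}\label{thm:clean}
Let $k=k(n)\ge0$ be any sequence of integers, and put $N=\min\{n+k,n^2\}$. Then, as $n\to\infty$:
\begin{enumerate}
\item Every $M\in\GL(n,2)$ satisfies $\ell_k(M)\le(1+o(1))\,n^2/\log N$.
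\item All but a proportion $o(1)$ of the $M\in\GL(n,2)$ satisfy $\ell_k(M)\ge(1-o(1))\,n^2/\log N$.
\end{enumerate}
\end{theorem}

The case $k=0$ is the result of \cite{AHM,Chr} quoted above. Our upper bound is a reversible version of Nechiporuk's construction of rectifier networks \cite{Nech,JS}, and our lower bound follows Christofides in counting circuits up to commutation.

\medskip

We finish with two applications. The first concerns the geometry of the Cayley graphs, and shows that adding an independent task can make a computation cheaper.

\begin{corollary}\label{cor:convex}
For infinitely many $n$, the inclusion $\GL(n,2)\to\GL(n+1,2)$ is not an isometric embedding, and so admits no distance non-increasing retraction. Furthermore, if $E\in\GL(2,2)$ is a single gate, then $\ell(M)-\ell(M\oplus E)$ takes arbitrarily large positive values.
\end{corollary}

The second compares the lengths of a typical matrix with and without clean wires.

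\begin{corollary}\label{cor:half}
Let $\alpha\ge1$ be fixed and let $k=\lceil n^\alpha\rceil$. For all but a proportion $o(1)$ of the $M\in\GL(n,2)$, we have $\ell(M)/\ell_k(M)=\min\{\alpha,2\}+o(1)$.
\end{corollary}

\section{Preliminaries}

\subsection{Circuits}
We attach a variable to each wire. At any moment of a circuit, the {\em value} of a wire is a linear form over $\F$ in these variables. A gate adds the value of its {\em control} to that of its {\em target}. The two values just before the gate are its {\em operands}, and the new value of the target is its {\em result}.

Certain wires can be forgotten without disturbing the others.

\begin{lemma}\label{lem:forget}
Let $\CC$ be a circuit computing $M$, and let $W$ be a set of wires such that each wire outside $W$ is either never a target or never a control. Let $\CC_W$ be obtained by deleting every gate that involves a wire outside $W$. Then, at every moment, the value of a wire of $W$ in $\CC_W$ is its value in $\CC$ with the variables outside $W$ set to zero. In particular, $\CC_W$ computes the principal submatrix $M_W$ of $M$.
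\end{lemma}

\begin{proof}
If a deleted gate has its target in $W$, then its control lies outside $W$ and is never a target. Hence the gate adds a single variable, which lies outside $W$.
\end{proof}

\subsection{Diagrams and their matrices}
Fix $d=10^6$, and let $T$ be a large even integer. Consider a cycle whose vertices, called {\em positions}, are the elements of $\BZ/T\BZ$. Its edges are called {\em steps}, and step $s$ joins positions $s-1$ and $s$. We represent both positions and steps by $1,\ldots,T$. A {\em diagram} consists of:
\begin{itemize}
\item a partition $X$ of the steps into pairs, called {\em chords};
\item a $d$-regular graph $\Gamma$ on the positions, whose set of edges we denote by $Y$.
\end{itemize}
Put $m=|Y|=dT/2$ and $n=|X|+|Y|$, so that $2n=T+2m$. Let $H$ be the graph on the positions whose edges are the steps and the elements of $Y$. Let $\hat H$ be obtained from $H$ by subdividing every step at its midpoint, and joining the two midpoints in each chord by an edge. Thus $\hat H$ consists of a {\em base circle} of length $2T$, together with one further edge for each element of $X\cup Y$.

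We take one wire with variable $x_i$ for each $i\in X$, and one wire with variable $y_q$ for each $q\in Y$. Write $\lambda(i)=x_i$, and also $\lambda(s)=x_i$ for both steps $s$ of the chord $i$. Define
$$u_t=\lambda(\text{step }1)+\cdots+\lambda(\text{step }t),\qquad U=\{u_1,\ldots,u_T\},$$
and note that $u_T=0$. For $q=ab\in Y$ put $\lambda(q)=u_a+u_b$. In this way, every edge $e=ab$ of $H$ satisfies $\lambda(e)=u_a+u_b$. The forms $\lambda(i)$ and $\lambda(q)$ are the {\em labels} of the diagram. The {\em matrix of the diagram} is the element $M\in\GL(n,2)$ that leaves $x_i$ on wire $i$ and $y_q+\lambda(q)$ on wire $q$.

The next construction uses the familiar device of reading a borrowed wire twice so as to cancel its content; compare \cite{Bar}.

\begin{lemma}\label{lem:upper}
The matrix $M$ of a diagram satisfies $\ell(M\oplus I_1)\le2n$.
\end{lemma}

\begin{proof}
Let $z$ be the variable of the extra wire. For $t=1,\ldots,T$, add the label of step $t$ to the extra wire, so that its value becomes $z+u_t$. Then add the extra wire to each of the $d$ wires $q\in Y$ incident with position $t$. The wire $q=ab$ receives $(z+u_a)+(z+u_b)=\lambda(q)$, and the extra wire ends with value $z$. We have used $T+dT=2n$ gates.
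\end{proof}

\subsection{Generic diagrams}
For a set $E$ of edges of $H$, let $\partial E$ be the set of positions that meet an odd number of them. For a set $S$ of positions, let $e(S)$ be the number of edges of $\Gamma$ with both ends in $S$. A {\em translate} of $U$ is a set $\delta+U$, where $\delta$ is a linear form in the $x_i$.

Given $g\ge200$, we say that a diagram is {\em $g$-generic} if it has the following properties.
\begin{enumerate}
\item[(G1)] $\hat H$ has no cycle of length at most $g$; in particular, it has no multiple edges.
\item[(G2)] If $1\le j\le g$, and $J$ is a union of chords with $|\partial J|\le2j$, then $|J|\le10j$ or $|J|\ge T-10j$.
\item[(G3)] Every set $S$ of positions satisfies $e(S)\le\frac d2|S|\left(\frac{|S|}T+\frac1{100}\right)$.
\item[(G4)] Let $0\le\theta\le1$, and let $Z$ be a set of at most $2T$ linear forms in the $x_i$ that meets every translate of $U$ in at most $\theta T$ elements. Then at most $\frac d2\left(\theta+\frac1{20}\right)|Z|$ edges $q\in Y$ satisfy $\lambda(q)\in Z+Z$.
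\end{enumerate}

\begin{proposition}\label{prop:exist}
For every $g\ge200$ and every sufficiently large even $T$, there is a $g$-generic diagram with $T$ positions.
\end{proposition}

The proof is probabilistic, and is given in the Appendix.

\section{Forgetting variables and wires: proof of Theorem \ref{thm:borrowed}}

In view of Lemma \ref{lem:upper} and Proposition \ref{prop:exist}, Theorem \ref{thm:borrowed} follows from the next statement, whose proof occupies this section.

\begin{theorem}\label{thm:precise}
For every $c\ge1$ there is $g$ such that the matrix $M$ of every $g$-generic diagram satisfies $\ell(M)>2n+c$.
\end{theorem}

\subsection{Preliminary lemmas}
We begin by describing the short linear relations among the $u_t$ and the labels. The absence of short relations among the rows of a matrix is a standard source of lower bounds; see \cite{Jor} and the work of Sergeev cited there.

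For a set $Q$ of positions write $u(Q)=\sum_{t\in Q}u_t$, and for $B\subset X\cup Y$ write $\lambda(B)$ for the sum of the corresponding labels. If $|Q|$ is even, then $Q=\partial J$ for exactly two sets $J$ of steps, which are complementary. In that case $u(Q)=\sum_{s\in J}\lambda(s)$, and this vanishes exactly when $J$ is a union of chords. Hence (G2) gives:
\begin{equation}\label{eq:short}
\begin{gathered}
\text{if $|Q|\le10$ is even and $u(Q)=0$,}\\
\text{then $Q=\partial J$ for a union $J$ of at most 25 chords.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:path}
Assume {\rm(G1)} and {\rm(G2)}. Let $B\subset X\cup Y$ satisfy $|B|\le4$ and $\lambda(B)=u_a+u_b$. Then $H$ contains a path from $a$ to $b$ that consists of the edges in $B\cap Y$ and of one step from each chord in $B\cap X$. In particular, $B$ is empty if and only if $a=b$.
\end{lemma}

\begin{proof}
Let $E$ consist of $B\cap Y$ and of one step from each chord in $B\cap X$. The set $Q=\partial E\triangle\{a\}\triangle\{b\}$ satisfies the hypotheses of \eqref{eq:short}; let $J$ be as there. Then $E'=E\triangle J$ has at most 54 edges, and $\partial E'=\{a\}\triangle\{b\}$. By (G1), $E'$ is a forest, so it is a path from $a$ to $b$, and it is empty if $a=b$.

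This path meets $Y$ in $B\cap Y$, and contains an odd number of steps of a chord $i$ exactly when $i\in B$. It cannot contain both steps of a chord, as this would give a cycle of length at most 109 in $\hat H$.
\end{proof}

\begin{lemma}\label{lem:labels}
Assume {\rm(G1)} and {\rm(G2)}. Then:
\begin{enumerate}
\item The forms $u_1,\ldots,u_T$ are distinct.
\item The $n$ labels are distinct and nonzero, no three distinct labels have sum zero, and any form is the sum of at most one pair of distinct labels.
\item If $u_a+u_b$ is a label, then $ab$ is an edge of $H$ with that label.
\item For any form $\zeta$, at most $2(d+2)^4$ pairs $(t,B)$ with $|B|\le2$ satisfy $\zeta+u_t=\lambda(B)$.
\item If $\zeta\notin U$, then at most three edges $q\in Y$ satisfy $\lambda(q)\in\zeta+U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three parts are the cases $B=\emptyset$, $a=b$ and $|B|=1$ of Lemma \ref{lem:path}.

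For (4), fix one solution $(t_0,B_0)$. Any solution $(t,B)$ satisfies $u_{t_0}+u_t=\lambda(B\triangle B_0)$. It is therefore determined by a path of length at most 4 that starts at $t_0$, and $H$ is $(d+2)$-regular.

For (5), fix a solution $\lambda(q)=\zeta+u_t$, and let $\lambda(q')=\zeta+u_{t'}$ with $q'\ne q$. Then $q$ and $q'$ form a path from $t$ to $t'$. If the path began with $q=tv$, we would have $\zeta=u_v\in U$. So $q'$ joins $t$ to one of the two ends of $q$.
\end{proof}

The last of our lemmas does not involve $\Gamma$, a fact which is used in the Appendix.

\begin{lemma}\label{lem:local}
There is an absolute constant $K$ with the following property. If {\rm(G2)} holds and the $u_t$ are distinct, then:
\begin{enumerate}
\item Any form equals $u(Q)$ for at most $K$ sets $Q$ of two or three positions.
\item For any form $\zeta\ne0$ there is a set $N_\zeta$ of at most $K$ positions such that, whenever $\zeta=u_{t_1}+u_{t_2}+u_{t_3}+u_{t_4}$, some $t_j$ lies in $N_\zeta$.
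\end{enumerate}
\end{lemma}

\begin{proof}
The {\em ends} of a chord are the ends of its two steps, and two chords are {\em adjacent} if they share an end. Given a set $Q_0$ of at most four positions, consider the chains of at most 25 successively adjacent chords whose first chord has an end in $Q_0$. Let $N(Q_0)$ consist of $Q_0$ and the ends of all chords in such chains. Its size is bounded by an absolute constant.

Suppose that $|Q|\le4$, that $|Q|\equiv|Q_0|$ modulo 2, and that $u(Q)=u(Q_0)$. By \eqref{eq:short}, $Q\triangle Q_0=\partial J$ for a union $J$ of at most 25 chords. Let $J'$ be the union of the connected components of $J$, for adjacency, that have an end in $Q_0$. Put $Q'=Q_0\triangle\partial J'$ and $Q''=\partial(J\setminus J')$. Then
$$Q=Q'\sqcup Q'',\qquad Q'\subset N(Q_0),\qquad |Q''|\text{ is even},\qquad u(Q'')=0.$$
If $|Q|\le3$, then $Q''$ is empty because the $u_t$ are distinct. So $Q\subset N(Q_0)$, which proves (1).

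For (2), we may assume that $\zeta=u(Q_0)$ with $|Q_0|\in\{2,4\}$, and we set $N_\zeta=N(Q_0)$. Let $Q$ be the set of positions that occur an odd number of times among the $t_j$. Since $u(Q)\ne0$, the set $Q'$ is not empty.
\end{proof}

\subsection{Forgetting the variables $y$}
For the rest of this section, $M$ is the matrix of a $g$-generic diagram, and $\CC$ is a circuit on the wires $X\cup Y$ that computes $M$ with at most $T+2m+c$ gates. We seek a contradiction. The symbol $O(1)$ denotes a quantity bounded in terms of $c$ alone, independently of $g$ and $T$. We take $g$ large compared with the finitely many such bounds that appear. Since $2T>g$ by (G1), the same then holds for $T$.

Every value is the sum of a form in the $x_i$, its {\em shadow}, and a form in the $y_q$, its {\em tail}. Let $V$ be the set of nonzero shadows that ever occur on a wire. It contains all the labels, and we let $Z$ be the set of its remaining elements.

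The first gate with target $q\in Y$ is the {\em opening} of $q$. There are $m$ openings, since $\lambda(q)\ne0$ for all $q$. A gate is {\em creative} if the shadow of its result is nonzero and has not occurred before. There are $|V|-|X|=m+|Z|$ creative gates. An opening only copies a shadow, so it is not creative; this is the gate elimination step of \cite{AAA,Pav}. Therefore
\begin{equation}\label{eq:Z}
|Z|\le T+c.
\end{equation}

A {\em triangle} is a set of three distinct elements of $V$ with sum zero. The shadows of the operands and the result of a creative gate form a triangle. Different creative gates give different triangles, because the result is the last of the three shadows to occur. By the {\em triangle of} $q\in Y$ we mean that of the gate which creates $\lambda(q)$.

\begin{lemma}\label{lem:translate}
There is a translate $\delta+U$ whose symmetric difference with $Z$ has $O(1)$ elements.
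\end{lemma}

\begin{proof}
By Lemma \ref{lem:labels}(2), no triangle consists of three labels, and at most $|Z|$ triangles contain two. Hence at least $m-|Z|$ edges $q$ satisfy $\lambda(q)\in Z+Z$. Since $m=dT/2$, it follows from \eqref{eq:Z} and (G4) that some translate $\delta+U$ contains at least $0.9T$ elements of $Z$.

Let $F=\{t:\delta+u_t\notin Z\}$ and $f=|F|\le0.1T$. Call the elements of $Z\cap(\delta+U)$ {\em potentials}, and the other elements of $Z$ {\em strays}. By \eqref{eq:Z}, there are at most $f+c\le T/5$ strays.

At least $df/2$ edges $q\in Y$ have an end in $F$. We count them according to the two elements of the triangle of $q$ other than $\lambda(q)$.
\begin{itemize}
\item Two potentials cannot occur, by Lemma \ref{lem:labels}(3), and neither can two labels.
\item A potential and a label occur for $O(1)$ edges, by Lemma \ref{lem:labels}(4).
\item A stray and a label occur for at most $f+c$ edges, by Lemma \ref{lem:labels}(2).
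\item A stray $z$ and a potential occur for at most $3(f+c)$ edges, by Lemma \ref{lem:labels}(5) with $\zeta=z+\delta$.
\item Two strays occur for at most $\frac d8(f+c)$ edges, by (G4) with $\theta=1/5$.
\end{itemize}
Thus $df/2\le(4+d/8)(f+c)+O(1)$. So $f=O(1)$, and there are $O(1)$ strays.
\end{proof}

We keep $\delta$, and the partition of $V$ into labels, potentials and strays. A triangle is {\em standard} if it consists of two potentials $\delta+u_a$, $\delta+u_b$ and the label of an edge $ab$ of $H$. We single out two kinds of creative gates with a standard triangle.
\begin{itemize}
\item If $ab=q\in Y$ and the gate creates $\lambda(q)$, it is the {\em closing} of $q$. The shadows of both operands are potentials.
\item If $ab$ is a step of a chord $i$, the gate is a {\em move} along that step. It creates one of the two potentials from the other one and $x_i$.
\end{itemize}
A gate is {\em bad} if it is not an opening, a closing or a move.

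\begin{lemma}\label{lem:bad}
There are $O(1)$ bad gates. No step carries two moves, and all but $O(1)$ steps carry one.
\end{lemma}

\begin{proof}
There are $2m+|Z|\ge2m+T-O(1)$ gates that are openings or creative, so only $O(1)$ gates are neither.

Next, all but $O(1)$ triangles are standard. Indeed, a triangle with two potentials and a label is standard by Lemma \ref{lem:labels}(3). There are $O(1)$ triangles with three potentials by Lemma \ref{lem:local}(1), and $O(1)$ with one potential and two labels by Lemma \ref{lem:labels}(4). Each of the $O(1)$ strays lies in $O(1)$ triangles: with two potentials by Lemma \ref{lem:local}(1), with a potential and a label by Lemma \ref{lem:labels}(4), with two labels by Lemma \ref{lem:labels}(2), and trivially with another stray.

Finally, suppose that a bad creative gate has a standard triangle. Then it creates a potential from a potential and some $\lambda(q)$ with $q\in Y$. This is the only standard triangle containing $\lambda(q)$, so the triangle of $q$ is not standard. This can happen for only $O(1)$ edges $q$, which proves the first assertion.

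The second holds because a step determines the triangle of a move along it, and because $T-O(1)$ potentials are created, each by a move or a bad gate.
\end{proof}

\subsection{Passive wires}
We now bring back the tails, in order to show that almost every wire behaves as in Lemma \ref{lem:upper}. We will use the following observation repeatedly:
\begin{equation}\label{eq:next}
\begin{gathered}
\text{a gate whose target has shadow $0$ or $\lambda(q)$, with $q\in Y$,}\\
\text{is bad, unless it is an opening.}
\end{gathered}
\end{equation}

Say that the opening of $q$ is {\em fresh} if $q$ has not been a control before it. In that case $y_q$ occurs in the result of the opening, and in the result of no earlier gate. Hence different fresh openings have results with different tails.

All but $O(1)$ openings are fresh. Indeed, a gate whose control has shadow $0$ is either bad or an opening. In the second case the next gate with the same target exists, and is bad by \eqref{eq:next}.

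Call $q\in Y$ {\em tame} if its opening is fresh, it is the target of no bad gate, and the last gate with target $q$ is the closing of $q$. All but $O(1)$ wires of $Y$ are tame. To see this, note that the last gate with target $q$ is bad, or is the closing of $q$, or is the opening of $q$. In the third case $\lambda(q)$ was created on another wire. That wire has a different final shadow, so the next gate that targets it exists, and is bad by \eqref{eq:next}.

By \eqref{eq:next}, the gates that target a tame wire are its opening, possibly some moves, and its closing. We call a tame wire {\em simple} if there are no such moves.

For a form $\xi$ in the $y_q$, let $S_\xi$ be the set of positions $t$ such that $\delta+u_t$ is a potential and $\delta+u_t+\xi$ is at some moment the value of a wire. If $q=ab$ is simple, then the values of the controls of its two gates have shadows $\delta+u_a$ and $\delta+u_b$, and have sum $\lambda(q)$. Thus they have a common tail $\xi$, and $a,b\in S_\xi$.

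\begin{lemma}\label{lem:tails}
All but $O(1)$ wires of $Y$ are simple, and only $O(1)$ tails $\xi$ satisfy $|S_\xi|\ge2$. Moreover, the results of all but $O(1)$ moves have the same tail $\xi_0$.
\end{lemma}

\begin{proof}
Call a gate {\em productive} if the shadow of its result is a potential and the gate is not a fresh opening. Let $n_\xi$ be the number of productive gates whose result has tail $\xi$. By Lemma \ref{lem:bad} and the properties of fresh openings,
$$\sum_\xi n_\xi\le T+O(1)\qquad\text{and}\qquad|S_\xi|\le n_\xi+1.$$
In particular, $e(S_\xi)=0$ if $n_\xi=0$, and $|S_\xi|\le2n_\xi$ otherwise.

Put $\theta T=\max_\xi|S_\xi|$. At most $T$ tame wires fail to be simple, since each of them is the target of a move. So (G3) gives
$$m-T-O(1)\le\sum_{n_\xi\ge1}e(S_\xi)\le\frac d2\sum_{n_\xi\ge1}\left(\theta(n_\xi+1)-\Big(\theta-\frac{|S_\xi|}T\Big)+\frac{2n_\xi}{100}\right),$$
where we have used $|S_\xi|^2/T\le\theta n_\xi+|S_\xi|/T$. As $\sum_{n_\xi\ge1}|S_\xi|/T=O(1)$, the right-hand side is at most $\frac d2(\theta+\frac1{50})T+O(1)$. Hence some $\xi_0$ has $|S_{\xi_0}|\ge0.9T$. Let $f=\sum_{\xi\ne\xi_0}n_\xi$, so that
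$$f\le T-|S_{\xi_0}|+O(1)\le0.1T+O(1).$$

We claim that at most $2f+2$ tame wires $q$ are not simple. Consider the closing of such a $q$. The value of its target is the result of a move, so for at most $f$ wires $q$ this value has a tail other than $\xi_0$. For the remaining $q$, the control $r\ne q$ of the closing has tail $\xi_0+y_q$. These tails are distinct from each other and from $\xi_0$, so for at most $f$ wires $q$ the value of $r$ is the result of a productive gate.

In all other cases the value of $r$ is the result of a fresh opening of $r$. Then $y_r$ occurs in $\xi_0+y_q$, and hence in $\xi_0$. If there were three such openings, the result of the earliest would omit two variables that occur in $\xi_0$. But its tail differs from $\xi_0$ in only one variable. This proves the claim.

At least $d(T-|S_{\xi_0}|)/2\ge df/2-O(1)$ edges of $\Gamma$ have an end outside $S_{\xi_0}$. Each simple one among them lies in some $S_\xi$ with $\xi\ne\xi_0$, and such a set has at most $f+1\le T/5$ elements. By (G3), there are at most $\frac d2\cdot0.21\cdot2f\le df/4$ of these edges. Therefore
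$$df/2\le df/4+2f+O(1),$$
and so $f=O(1)$. All three assertions follow.
\end{proof}

Put $\hat\delta=\delta+\xi_0$. We say that $q\in Y$ is {\em passive} if it is simple and is never a control. We say that $i\in X$ is {\em passive} if it is never a target and is the control of exactly two gates, both of which are moves whose results have tail $\xi_0$. These are then the moves along the two steps of $i$. Let $W$ be the set of wires that are not passive.

\begin{lemma}\label{lem:passive}
The set $W$ has $O(1)$ elements, and $O(1)$ gates have both of their wires in $W$.
\end{lemma}

\begin{proof}
If $i\in X$ is ever a target, then the last gate with target $i$ is neither creative nor an opening, so it is bad. Let $W_0$ consist of the wires of $X$ that are targets and the wires of $Y$ that are not simple. Then $|W_0|=O(1)$.

A wire of $W_0$ can acquire a shadow of the form $x_i$ only at the start, at its opening, or at a bad gate. So only $O(1)$ of the $x_i$ ever occur as shadows on $W_0$, and none occurs on a simple wire. Each chord carries at most two moves. It follows that in all but $O(1)$ moves, the operand with shadow $x_i$ is on wire $i\notin W_0$, which is then the control. Any other gate controlled by a wire of $X\setminus W_0$ is bad, or is the opening of a wire of $W_0$. By Lemmas \ref{lem:bad} and \ref{lem:tails}, all but $O(1)$ wires of $X$ are passive.

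Now suppose that a simple wire $q$ is the control of a gate. There are at most $m$ closings, and $m-O(1)$ of them target simple wires. So, apart from $O(1)$ gates, the gate in question is the opening or the closing of a simple wire $q'$. The shadow of $q$ is then a potential, so $q$ holds the result of its own fresh opening; let $\xi_q$ be the tail of this result. Both ends of $q'$ lie in $S_{\xi_q}$. The tails $\xi_q$ are distinct, so by Lemma \ref{lem:tails} there are $O(1)$ such wires $q$. This proves that $|W|=O(1)$.

Finally, the passive wires take part in all but $O(1)$ of the openings, closings and moves, and there are $O(1)$ bad gates.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}
It remains to forget the passive wires.

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Lemma \ref{lem:forget} applies to $W$, and by Lemma \ref{lem:passive} the circuit $\CC_W$ has $r=O(1)$ gates. Let $P_j$ be the matrix computed by its first $j$ gates, so that $P_0=I$ and $P_r=M_W$. Write $e_w$, for $w\in W$, for the standard basis of $\F^W$.

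A {\em slot} is a pair $\sigma=(j,w)$ with $0\le j\le r$ and $w\in W$. It stands for the wire $w$ during the period of $\CC$ in which exactly $j$ gates of $\CC_W$ have been applied. Let $\phi_\sigma$ be the value of $w$ in $\CC_W$ during this period, that is, row $w$ of $P_j$. Let $v_\sigma=P_j^{-1}e_w$. Then
\begin{equation}\label{eq:pair}
\phi_\sigma(v_\sigma)=1.
\end{equation}

Call a step {\em used} if its chord is passive; all but $O(1)$ steps are used. The move along a used step $s$ has its target in $W$, and so takes place in a slot $\sigma(s)$. Within one slot, such moves are the only gates that change the value of the wire. Each of them starts from the potential at which the previous one ended, and no step carries two moves. Hence the used steps with a given slot form an arc of the cycle.

For $b\in W$, let $I_b$ be an arc of the base circle that joins the ends of the edge $b$ of $\hat H$. We choose the arc that does not contain the half-step from position $T$ to the midpoint of step $1$. For a used step $s$, put $\chi_b(s)=1$ if $s$ lies in $I_b$, and $\chi_b(s)=0$ otherwise.

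The result of the move along $s$ is $\hat\delta+u_{s-1}$ or $\hat\delta+u_s$. So, by Lemma \ref{lem:forget},
\begin{equation}\label{eq:phi}
\phi_{\sigma(s)}=\hat\delta|_W+\sum_{p\in W\cap X}\chi_p(s)\,x_p,
\end{equation}
where $\hat\delta|_W$ is $\hat\delta$ with the variables outside $W$ set to zero.

Next, let $i=\{s,s'\}$ be a passive chord. The variable $x_i$ enters the wires of $W$ only through the moves along $s$ and $s'$. Thus its coefficients in the final values of these wires form the vector $M_W(v_{\sigma(s)}+v_{\sigma(s')})$. On the other hand, the definition of $M$ shows that this vector is $\sum_{q\in W\cap Y}(\chi_q(s)+\chi_q(s'))e_q$. Since $M_W$ fixes $e_q$ for every $q\in W\cap Y$, the function
\begin{equation}\label{eq:eta}
\eta(s)=v_{\sigma(s)}+\sum_{q\in W\cap Y}\chi_q(s)\,e_q
\end{equation}
satisfies $\eta(s)=\eta(s')$.

The used steps split into $O(1)$ arcs on which $\eta$ is constant. So $\eta$ has $O(1)$ level sets, and each of them is both a union of $O(1)$ arcs and a union of chords. By (G2), one level set $J$ contains all but $O(1)$ steps. Let $\eta_*$ be the value of $\eta$ on $J$, and write $\eta_*[w]$ and $\hat\delta[w]$ for the coefficients of $\eta_*$ and $\hat\delta$ at $w\in W$. We substitute \eqref{eq:phi} and \eqref{eq:eta} in \eqref{eq:pair}. As $x_p(e_q)=0$, we obtain for all $s\in J$:
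\begin{equation}\label{eq:final}
1=\sum_{w\in W}\hat\delta[w]\,\eta_*[w]+\sum_{b\in B}\chi_b(s),
\end{equation}
where
$$B=\{p\in W\cap X:\eta_*[p]=1\}\cup\{q\in W\cap Y:\hat\delta[q]=1\}.$$

Let $E$ be the sum modulo 2 of the arcs $I_b$ with $b\in B$, and let $E'$ be its complement in the base circle. Both $B\cup E$ and $B\cup E'$ are subgraphs of $\hat H$ in which every degree is even. By \eqref{eq:final}, the function $\sum_{b\in B}\chi_b$ is constant on $J$. So one of $E$ and $E'$ avoids all the steps of $J$, and the corresponding subgraph has $O(1)$ edges. By (G1) that subgraph is empty, and hence $B=\emptyset$.

But now every term $\hat\delta[w]\,\eta_*[w]$ has a vanishing factor, and \eqref{eq:final} reads $1=0$. This contradiction completes the proof.
\end{proof}

\begin{remark}
For the circuit of Lemma \ref{lem:upper}, the $1$ in \eqref{eq:final} is supplied by the coordinate of the borrowed wire. The proof shows that no bounded set of data wires can supply it instead. The saving we obtain is additive, and our matrices are very large. We do not know whether borrowed wires can save a fixed proportion of the gates.
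\end{remark}

\section{Tables on clean wires: proof of Theorem \ref{thm:clean}}

\subsection{The upper bound}
If $k\le n$, then $\log N=(1+o(1))\log n$. In this case we use the theorem of \cite{AHM} that $\ell(M)\le(1+o(1))n^2/\log n$ for all $M\in\GL(n,2)$.

Assume then that $k>n$. Put $L=\lceil\log n\rceil$ and $b=\lceil n/L^2\rceil$, and let $w$ be the largest integer with
$$2^w\le L^{-7}\min\{k,n^2\}^{1/2}.$$
Note that $2w=(1+o(1))\log N$, that $w\le L$, and that $2^w\le b/L^5$. The following lemma adapts Nechiporuk's idea of serving two rows with one connection \cite{Nech}.

\begin{lemma}\label{lem:block}
Let $x$ and $y$ be disjoint sets of at most $b$ wires. Any map $(x,y)\mapsto(x,y+Ax)$ can be computed with $k$ clean wires and at most $(1+o(1))\,b^2/(2w)$ gates.
\end{lemma}

\begin{proof}
Put $p=L2^w$ and $h=Lp$. Cut $x$ into at most $\lceil b/w\rceil$ {\em strips} of at most $w$ wires, and cut $y$ into at most $\lceil b/p\rceil$ {\em groups} of at most $p$ wires. We treat the strips in batches of $h$, the last batch being possibly smaller.

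For each strip of a batch, we first write all nonzero sums of its variables on clean wires. This takes at most two gates per sum, and at most $h2^w=L^24^w\le k$ clean wires in all. At the end of the batch we erase these tables by running the same gates backwards.

For each strip and each group, pair off rows of $A$ in the group that have the same nonzero restriction to the strip. At most $2^w$ rows with nonzero restriction remain unpaired, and we serve each of them with one gate from the table.

Then, for each pair $\{i,j\}$ of rows in a common group, we proceed in three stages. We add $y_i$ to $y_j$. We add to $y_i$ the appropriate table entry for each strip of the batch in which $i$ and $j$ were paired. Finally, we add $y_i$ to $y_j$ again. The effect is to add these entries to both wires.

The gates that involve a table number at most
$$\frac b2+2^w\lceil b/p\rceil+4\cdot2^w=\left(\frac12+o(1)\right)b$$
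per strip. The other gates number at most $bp$ per batch, and so at most $\lceil b/w\rceil b/L+bp=o(b^2/w)$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clean}(1)]
Write $M$ as the product of a permutation matrix, a lower unitriangular matrix and an upper unitriangular matrix. The permutation takes at most $3n$ gates.

Divide the wires into at most $L^2$ consecutive blocks of size at most $b$. To compute the lower triangular factor, treat the blocks from last to first. For each one, apply the diagonal block, and then add the contributions of the earlier blocks by Lemma \ref{lem:block}. The upper triangular factor is symmetric.

Each diagonal block takes at most $b^2/2$ gates, for a total of $O(n^2/L^2)$. We use Lemma \ref{lem:block} at most $L^4$ times, for a total of $(1+o(1))\,n^2/(2w)$ gates.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:clean}(2)]
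Fix $0<\varepsilon<1$, and let $s=\lfloor(1-\varepsilon)n^2/\log N\rfloor$. A circuit with at most $s$ gates touches at most $2s$ ancillary wires. So we may assume that it has $N'=\min\{n+k,n+2s\}$ wires. For large $n$ we have $N'\le N$, and also $N'=o(n^2)$.

Arrange the gates in layers, placing each gate in the first layer after all the earlier gates with which it shares a wire. This does not change the matrix, and the gates of a layer have disjoint wires. Mark one wire of each gate, choosing a wire used in the previous layer whenever there is a previous layer.

The layers can be recovered from the set of marked wires of the first layer, followed by three data for each gate: its other wire, its direction, and which of its two wires are marked in the next layer. Thus the circuits under consideration compute at most
$$2^{N'+1}(8N')^s\le2^{(1-\varepsilon+o(1))n^2}$$
matrices. Since $|\GL(n,2)|\ge2^{n^2-2}$ and $\varepsilon$ is arbitrary, the result follows.
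\end{proof}

\section{Consequences}

We now deduce the two corollaries stated in the introduction.

\begin{named}{Corollary \ref{cor:convex}}
For infinitely many $n$, the inclusion $\GL(n,2)\to\GL(n+1,2)$ is not an isometric embedding, and so admits no distance non-increasing retraction. Furthermore, if $E\in\GL(2,2)$ is a single gate, then $\ell(M)-\ell(M\oplus E)$ takes arbitrarily large positive values.
\end{named}

\begin{proof}
By Proposition \ref{prop:exist} and Theorem \ref{thm:precise}, the inclusion shortens some element whenever $n=(d+1)T/2$ with $T$ even and large. A distance non-increasing retraction would give $\ell(M)\le\ell(M\oplus I_1)$ for all $M$.

For the last assertion, borrow one of the wires of $E$ to compute $M$, and then apply $E$. This shows that $\ell(M\oplus E)\le\ell(M\oplus I_1)+1$, and Theorem \ref{thm:borrowed} applies.
\end{proof}

\begin{named}{Corollary \ref{cor:half}}
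Let $\alpha\ge1$ be fixed and let $k=\lceil n^\alpha\rceil$. For all but a proportion $o(1)$ of the $M\in\GL(n,2)$, we have $\ell(M)/\ell_k(M)=\min\{\alpha,2\}+o(1)$.
\end{named}

\begin{proof}
Apply Theorem \ref{thm:clean} with $0$ and with $k$ clean wires. In the second case we have $\log N=(\min\{\alpha,2\}+o(1))\log n$.
\end{proof}

\section*{Appendix: Existence of generic diagrams}

Here we prove Proposition \ref{prop:exist}. We fix $g$ and let $T\to\infty$ through even values. Let $X$ be a uniformly random perfect matching of the steps. Independently, let $\Gamma$ be the union of $d$ independent uniformly random perfect matchings of the positions. We show that (G1) holds with probability bounded away from zero, and that the probability that it holds while another condition fails tends to zero.

\subsection*{Condition (G1)}
We follow the usual count of short cycles \cite{Bol}. Consider a possible connected subgraph of $\hat H$ of bounded size with $r$ random edges. Suppose that its part on the base circle consists of $p$ paths, single vertices included. It can be placed in $O(T^p)$ ways, and each placement is present with probability $(1+o(1))T^{-r}$ or $0$.

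For a cycle we have $p=r$. There are finitely many patterns of cycles of length at most $g$, and the number of placements of each, divided by $T^r$, converges. So the expected number of these cycles tends to a finite limit $\mu$.

For a connected union of two or more distinct cycles we have $p<r$. So overlapping cycles contribute $o(1)$ to each factorial moment, and the $h$-th factorial moment tends to $\mu^h$. By the method of moments, the number of cycles of length at most $g$ converges to a Poisson variable. Hence (G1) holds with probability $e^{-\mu}+o(1)$.

\subsection*{Condition (G2)}
Fix $j\le g$. There are $O(T^{2j})$ sets $J$ of steps with $|\partial J|\le2j$. Passing to the complement, we need only consider those with $10j<|J|\le T/2$. Such a set is a union of chords with probability at most $(|J|/T)^{|J|/2}$. This is at most $T^{-5j/2}$ if $|J|\le\sqrt T$, and at most $2^{-\sqrt T/2}$ otherwise. So (G2) fails with probability $o(1)$.

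\subsection*{Condition (G3)}
Friedman \cite{Fri} proved the following for fixed $d\ge3$ and $\varepsilon>0$: with probability $1-o(1)$, the union of $d$ independent random perfect matchings has second largest adjacency eigenvalue at most $2\sqrt{d-1}+\varepsilon$. For $d=10^6$ and $\varepsilon=1$, this is less than $d/100$. Evaluating the adjacency form on the indicator function of $S$ then gives $2e(S)\le d|S|^2/T+d|S|/100$.

\subsection*{Condition (G4)}
Condition on any choice of $X$ for which (G2) holds and the $u_t$ are distinct. By Lemma \ref{lem:labels}(1), this covers every diagram that satisfies (G1) and (G2). The constants implied below are absolute.

Let $Z$ be a set of at most $2T$ forms. A translate of $U$ is {\em heavy} if it contains at least $T^{2/3}$ elements of $Z$. A pair of distinct elements of $Z$ is {\em linked} if its sum lies in $U+U$. It is {\em light} if it is linked and lies in no heavy translate.

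Suppose that $v\in Z$ forms light pairs with two distinct elements $z,z'$. Then
$$v=z+u_{t_1}+u_{t_2}=z'+u_{t_3}+u_{t_4},$$
and by Lemma \ref{lem:local}(2) some $t_j$ lies in $N_{z+z'}$. If, say, $t_1$ does, then $v$ and $z$ both lie in the translate $z+u_{t_1}+U$, which is therefore not heavy. So for given $z,z'$ there are at most $2KT^{2/3}$ such elements $v$. Counting paths of length two in the graph of light pairs, and using the Cauchy-Schwarz inequality, we see that the number of light pairs is
$$O(|Z|^{3/2}T^{1/3})=O(|Z|\,T^{5/6}).$$

Let $\Theta(Z)$ be the set of pairs of positions $\{a,b\}$ such that $u_a+u_b$ is the sum of a light pair. By Lemma \ref{lem:local}(1), $|\Theta(Z)|=O(|Z|\,T^{5/6})$. This set does not depend on $\Gamma$, and does not change when $Z$ is translated.

A random perfect matching contains $h$ given disjoint edges with probability
$$\frac1{(T-1)(T-3)\cdots(T-2h+1)}\le\left(\frac6T\right)^h,$$
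since the geometric mean of the factors is at least $((T/2)!)^{2/T}\ge T/6$. Taking $h=24|Z|$, we find that $\Gamma$ contains $h$ or more pairs of $\Theta(Z)$ with probability at most
$$\binom{|\Theta(Z)|}{h}\left(\frac{6d}T\right)^h\le\big(O(T^{-4})\big)^{|Z|}.$$

Call $Z$ {\em connected} if its linked pairs form a connected graph. Up to translation, there are at most $(2T^3)^p$ connected sets of size $p\le2T$, because such a set can be listed so that each element after the first is linked to an earlier one. By summing over $p\ge1$, we conclude that with probability $1-o(1)$ every connected $Z$ with $|Z|\le2T$ has at most $24|Z|$ edges of $\Gamma$ in $\Theta(Z)$.

Assume that this event holds, together with (G1), (G2) and (G3). We deduce (G4). Let $Z$ and $\theta$ be as in that condition. Two elements whose sum is some $\lambda(q)$ are linked, so we may treat the components of $Z$ separately, and assume that $Z$ is connected. Let $\delta_1+U,\delta_2+U,\ldots$ be the distinct heavy translates, and put $S_j=\{t:\delta_j+u_t\in Z\}$.

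By Lemma \ref{lem:local}(1), two distinct translates share $O(1)$ elements. So any $r\le3T^{1/3}$ of the sets $S_j$ satisfy
$$\sum|S_j|\le|Z|+O(r^2)\le|Z|+O(T^{-1/3})\sum|S_j|.$$
For large $T$ this gives $\sum|S_j|\le1.01|Z|$, and hence $r\le2.02\,T^{1/3}$. Thus there are fewer than $3T^{1/3}$ heavy translates, and the inequality $\sum|S_j|\le1.01|Z|$ holds for all of them together.

Now let $\lambda(q)=z+z'$ with $z,z'\in Z$. If this pair is light, then $q\in\Theta(Z)$. Otherwise $z=\delta_j+u_a$ and $z'=\delta_j+u_b$ for some $j$ and some $a,b\in S_j$, and then $q=ab$ by Lemma \ref{lem:labels}(3). Since $|S_j|\le\theta T$, condition (G3) bounds the number of such edges $q$ by
$$24|Z|+\frac d2\left(\theta+\frac1{100}\right)1.01|Z|\le\frac d2\left(\theta+\frac1{20}\right)|Z|.$$
This proves (G4), and with it Proposition \ref{prop:exist}. \qed

\end{document}
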